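# Bosonic extensions and Demazure weaves in all types, and a counterexample to the intersection conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh, Jung, Kim and Park matched the $i$-box seeds of a localized classical bosonic extension of type ADE with certain weave seeds of special braid varieties. We extend their theorem to all finite types, all braid varieties and all Demazure weaves, at the quantum level and without inverting frozen variables. The algebraic half of the result holds for every symmetrizable Kac–Moody algebra. We also show that the next case fails, which disproves a conjecture of Kashiwara, Kim, Oh and Park.

## 1. Introduction

Let $\hat A$ be the bosonic extension of a symmetrizable generalized Cartan matrix, with braid symmetries $T_i$ (see §2.2). For braids $a,b$ put
$$\hat A(a,b)=T_a\hat A_{\ge0}\cap T_b\hat A_{<0},\qquad \hat A(b)=\hat A(1,b).$$
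We identify elements of the Weyl group $W$ with their reduced positive lifts. In finite type, $\Delta$ is the lift of $w_0$ and $\underline\Delta$ is a word for it. Then $T_\Delta\hat A_{\ge m}=\hat A_{\ge m+1}$ [OP].

For a quantum seed $\Sigma$, let $\overline{\mathcal A}(\Sigma)\subset\overline{\mathcal U}(\Sigma)$ be the quantum cluster algebra and upper cluster algebra, with frozen variables not inverted. Inverting them gives $\mathcal A(\Sigma)\subset\mathcal U(\Sigma)$.

### Previous results

Let $b$ be a positive braid with word $\mathbf i$.

- In type ADE, Huh–Jung–Kim–Park [HJKP] identify the localized classical limit of $\hat A(b)$ with $\mathbb C[X(\underline\Delta\mathbf i)]$. PBW vectors go to coordinates, and the seed of an admissible chain $\mathfrak C$ goes to the seed of a weave $\mathfrak W_{\underline\Delta}(\mathfrak C)$.
- The algebra $\hat A(b)$ is a quantum cluster algebra. This is due to Qin [Q2] in finite type (see also [K3] for ADE), and to Bi [B3] in all symmetrizable types.
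- In type ADE, and after localization, Bi [B2] identifies $\hat A(\Delta,b)$ with the quantum cluster algebra of the braid variety $X(\mathbf i)$, and categorifies it.
- Outside type ADE, the closest results I know for $\hat A(v,b)$ with $1\ne v\in W$ are an embedding of a quantum cluster algebra in symmetric type [B3], and the classical upper cluster structures of Bao–Ye [BY]. These algebras generalize those of Leclerc [Le].
- Kashiwara–Kim–Oh–Park conjectured that every finite intersection of algebras $T_a\hat A_{\ge m}$ and $T_b\hat A_{\le n}$ is a quantum cluster algebra [K1, Conjecture 1].

### New results

**Theorem A.** For every symmetrizable generalized Cartan matrix, every positive braid $b$ and every $v\in W$, part of a cluster of $\hat A(b)$ forms a quantum seed $\Sigma$ with
$$\hat A(v,b)=\overline{\mathcal U}(\Sigma).$$
The same holds for the $\mathbb Z[q^{\pm1/2}]$-forms.

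In finite type, the braid variety $X(\mathbf i)$ lies in $\mathbb C^r$, with coordinates $z_1,\dots,z_r$. Let $\varphi_{\mathbf i}$ be the map that sets $q^{1/2}=1$, sends the $k$-th PBW vector to $z_k$, and restricts to $X(\mathbf i)$.

**Theorem B.** Take any finite type and any word $\mathbf i$, with braid $b$. For every Demazure weave $\mathfrak W$ on $\mathbf i$ there is a quantum seed $\Sigma_q(\mathfrak W)$, with the exchange matrix and frozen vertices of the weave seed $\Sigma(\mathfrak W)$, such that the following hold.

1. $\hat A(\Delta,b)=\overline{\mathcal U}(\Sigma_q(\mathfrak W))$, and the seeds $\Sigma_q(\mathfrak W)$ are mutation equivalent.
2. $\varphi_{\mathbf i}$ sends $\Sigma_q(\mathfrak W)$ to $\Sigma(\mathfrak W)$. It maps the classical limit of $\hat A(\Delta,b)$, localized at the frozen variables, isomorphically onto $\mathbb C[X(\mathbf i)]$.
3. Suppose $\mathbf i=\underline\Delta\mathbf j$, where $\mathbf j$ has braid $b'$, so that $\hat A(\Delta,b)=T_\Delta\hat A(b')$. Then $\varphi_{\mathbf i}T_\Delta$ sends the PBW vectors of $\mathbf j$ to the corresponding coordinates, and the seed of each admissible chain $\mathfrak C$ to $\Sigma(\mathfrak W_{\underline\Delta}(\mathfrak C))$.

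The main theorem of [HJKP] is the ADE case of (2) and (3) for $\mathbf i=\underline\Delta\mathbf j$.

**Theorem C.** Suppose $c_{12}=c_{21}=-1$, and let $\gamma=(\sigma_2\sigma_1^2\sigma_2)^2$. Neither $\hat A(\sigma_1^2,\gamma)$ nor any localization of it at normal elements is isomorphic to $\overline{\mathcal A}(\Sigma)$, $\overline{\mathcal U}(\Sigma)$, $\mathcal A(\Sigma)$ or $\mathcal U(\Sigma)$, for any quantum seed $\Sigma$. In particular, [K1, Conjecture 1] is false, already in type $A_2$.

Thus Theorem A fails when $v$ is replaced by $\sigma_1^2$, a shortest non-reduced positive braid. In type $A_2$ the counterexample is isomorphic to $\hat A(\Delta^2,(\sigma_2\sigma_1^2\sigma_2)^3)$, so $\Delta$ cannot be replaced by $\Delta^2$ in Theorem B. Example 8 shows that the seed of Theorem A can have $\overline{\mathcal A}\ne\overline{\mathcal U}$.

## 2. Preliminaries

The ground field is $\Bbbk=\mathbb Q(q^{1/2})$.

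### 2.1. Quantum seeds

A quantum seed [BZ] has variables $X_k$ ($k\in K$) and normalized monomials $X^n$, with $X^nX^{n'}=q^{\Lambda(n,n')}X^{n'}X^n$. Each mutable index $k$ has an exchange column $\mathbf b_k$ with
$$\Lambda(\mathbf b_k,n)=\lambda_kn_k\ \text{ for all }n,\qquad \lambda_k>0.$$
Mutation replaces $X_k$ by $X_k'=X^{-e_k+[\mathbf b_k]_+}+X^{-e_k+[-\mathbf b_k]_+}$. For $J\subset K$, let $\mathcal T_J$ be the span of the $X^n$ with $n\in\mathbb Z^J$.

The algebra $\overline{\mathcal U}$ consists of the elements that are Laurent in every cluster, with nonnegative frozen exponents. By [BZ, §5], an element $y\in\mathcal T_K$ lies in $\overline{\mathcal U}$ if and only if the following holds.

> **(U)** The frozen exponents of $y$ are nonnegative. For each mutable $k$ and $n>0$, the part of $y$ of degree $-n$ in $X_k$ lies in $\mathcal T_{K\setminus k}(X_k')^n$.

One cluster suffices for the frozen condition. Indeed, the two monomials of an exchange binomial share no variable, so mutation at $k$ preserves the lowest exponent of $X_l$ in $y$ for $l\neq k$.

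**Lemma 1.** Let $\Sigma_J$ be the seed with variables $X_j$ ($j\in J$), in which $k$ is mutable exactly when it is mutable in $\Sigma$ and $\mathbf b_k\in\mathbb Z^J$. Then $\overline{\mathcal U}(\Sigma)\cap\mathcal T_J=\overline{\mathcal U}(\Sigma_J)$, over $\Bbbk$ and over $\mathbb Z[q^{\pm1/2}]$.

*Proof.* Let $y\in\mathcal T_J$. We compare (U) for the two seeds at each index $k$. For $k\notin J$ there is no condition. If $k\in J$ is frozen in $\Sigma$ or mutable in $\Sigma_J$, the two conditions agree.

Otherwise $(\mathbf b_k)_l\ne0$ for some $l\notin J$. Every nonzero multiple of $(X_k')^n$ then involves two different exponents of $X_l$, so it is not in $\mathcal T_J$. The condition for $\Sigma$ therefore says that $y$ has no negative powers of $X_k$. This is the condition for $\Sigma_J$. ∎

**Lemma 2.** Let $\Sigma^\circ$ and $\Sigma$ have variables $(Y_k)_{k\in K}$ and $(X_k)_{k\in K\sqcup\{0\}}$. Suppose each mutable index of $\Sigma^\circ$ is mutable in $\Sigma$, with the same $\lambda_k$. Let $\phi$ be an embedding of their skew fields such that
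$$\phi(\overline{\mathcal A}(\Sigma^\circ))\subset\textstyle\bigcup_n\overline{\mathcal U}(\Sigma)X_0^{-n},\qquad \phi(Y_k)\in\Bbbk^\times X_kX_0^{n_k}\quad(k\in K).$$
Then the second condition persists, with new integers $n_k$, when the same mutations are applied to both seeds. If all $n_k$ are zero, they stay zero.

*Proof.* The element $\phi(Y_k')$ has two terms, both of degree $-1$ in $X_k$. By (U), it equals $tX_k'$ for a Laurent polynomial $t$. A single monomial is not a multiple of $X'_k$. Grading by exponents modulo $\mathbb Z\mathbf b_k$ therefore shows that the two exponents differ by $m\mathbf b_k$, with $m\in\mathbb Z$.

The ratio of the two terms is proportional to $\phi(Y^{\mathbf b_k^\circ})$. Commuting it past $\phi(Y_k)$ gives $m\lambda_k=\lambda_k$. So $m=1$, and $t$ has a single term.

For $l\ne0,k$, the lowest exponent of $X_l$ is zero in both $\phi(Y_k')$ and $X_k'$. Hence $t\in\Bbbk^\times X_0^{\mathbb Z}$. If all $n_k$ vanish, the same argument applies to $l=0$. ∎

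**Lemma 3.** In any cluster, a quantum cluster variable has the same Newton polytope as its specialization at $q^{1/2}=1$. Cluster variables with equal specializations are equal.

*Proof.* Fix a total order on $\mathbb Z^K$ compatible with addition. Consider the property that the leading coefficient is positive at $q^{1/2}=1$. It is preserved by sums, products and exact quotients, so every cluster variable has it. Every vertex of a Newton polytope is the leading exponent for some such order. This proves the first claim.

If $X$ and $Y$ have equal specializations, expand each in a cluster containing the other. This gives $X=cY$ for a unit $c$ of $\mathbb Z[q^{\pm1/2}]$. Bar-invariance and $c(1)=1$ force $c=1$. ∎

### 2.2. Bosonic extensions

Let $(\alpha_i,\alpha_j)=d_ic_{ij}$ and $q_i=q^{d_i}$. The algebra $\hat A$ has generators $f_{i,m}$ ($m\in\mathbb Z$), of weight $|f_{i,m}|=(-1)^m\alpha_i$. They satisfy the quantum Serre relations for each $m$, and
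$$f_{i,m}f_{j,n}=q^{-(|f_{i,m}|,|f_{j,n}|)}f_{j,n}f_{i,m}+\delta_{ij}\delta_{n,m+1}(1-q_i^2)\qquad(m<n).$$
The subalgebras $\hat A[m]$, $\hat A_{\ge m}$, $\hat A_{<m}$ are generated by the indicated levels. The braid symmetries are given by $T_if_{i,m}=f_{i,m+1}$ and, for $j\neq i$,
$$T_if_{j,m}=\Big(\frac{q_i^{1/2}}{1-q_i^2}\Big)^{-c_{ij}}\sum_{s+t=-c_{ij}}(-q_i)^tf_{i,m}^{(s)}f_{j,m}f_{i,m}^{(t)}.$$
The anti-automorphism $f_{i,m}\mapsto f_{i,-1-m}$ conjugates $T_i$ to $T_i^{-1}$ [K1].

Let $\mathbf i=(i_1,\dots,i_r)$ have braid $b$. Its PBW vectors are $p_k=T_{i_1}\cdots T_{i_{k-1}}f_{i_k,0}$. Write $k^\pm$ for the next and previous positions of colour $i_k$. A *box* is an interval $[a,c]$ with $i_a=i_c$.

An *admissible chain* is given by intervals $\tilde{\mathfrak c}_1\subset\dots\subset\tilde{\mathfrak c}_r=[1,r]$ with $|\tilde{\mathfrak c}_t|=t$. Its box $\mathfrak c_t$ is the largest box in $\tilde{\mathfrak c}_t$ that has the newly added position as an end.

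We use the following known facts.

**(F1)** [K1, K2]. Each $\hat A[m]$ is isomorphic to $U_q^-$, and multiplication identifies $\bigotimes_m\hat A[m]$ with $\hat A$. The ordered monomials in the $p_k$ form a basis of $\hat A(b)$. Multiplication, in either order, identifies $\hat A(b)\otimes T_b\hat A_{\ge0}$ with $\hat A_{\ge0}$. For $v\in W$ we have $\hat A(v)\subset\hat A[0]$.

**(F2)** [B3], with [GY, §§5, 8] and [Q1, §8]. Each box has an element $D[a,c]$. Up to a scalar, it is the unique homogeneous prime element of $\Bbbk\langle p_a,\dots,p_c\rangle$ involving $p_a$. With $D[\emptyset]=1$, it satisfies
$$D[a,c]\in\Bbbk^\times D[a^+,c]\,p_a+\Bbbk\langle p_{a+1},\dots,p_c\rangle .$$
For each admissible chain, the $D(\mathfrak c_t)$ form a quantum seed. The largest box of each colour is frozen, and a mutable box of colour $i$ has $\lambda=2d_i$. These seeds are mutation equivalent, all cluster variables are homogeneous, and $\hat A(b)=\overline{\mathcal A}=\overline{\mathcal U}$. This equality also holds over $\mathbb Z[q^{\pm1/2}]$ for the PBW lattice.

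Let $\Sigma(\mathbf i)$ be the seed of the chain $\tilde{\mathfrak c}_t=[1,t]$, with variables $D_t$. The nonzero entries of its exchange matrix are
$$b_{t^+,t}=-1,\qquad b_{t^-,t}=1,\qquad b_{st}=\begin{cases}c_{i_si_t}&s<t<s^+<t^+,\\-c_{i_si_t}&t<s<t^+<s^+.\end{cases}\tag{2.1}$$

## 3. Proof of Theorem A

Put $A=\hat A_{\ge0}$. For homogeneous $h\in A$, define $E_ih$ by
$$f_{i,-1}h=q^{(\alpha_i,|h|)}hf_{i,-1}+(1-q_i^2)E_ih.\tag{3.1}$$
Then $E_if_{j,m}=\delta_{ij}\delta_{m0}$ and $E_i(hh')=E_i(h)h'+q^{(\alpha_i,|h|)}hE_i(h')$. So $E_i$ preserves $A$. It also preserves each $\hat A(b)$, because $f_{i,-1}\in\hat A_{<0}\subset T_b\hat A_{<0}$.

On $\hat A[0]$ the $E_i$ are Lusztig's skew derivations, whose common kernel is $\Bbbk$ [Lu, 1.2.15]. By (F1), each $h\in A$ is killed by all sufficiently long products of the $E_i$, and
$$\textstyle\bigcap_i\ker E_i=\hat A_{\ge1}.\tag{3.2}$$

Fix $i$ and put $f=f_{i,0}$. By (F1), $A=\bigoplus_{n\ge0}T_i(A)f^n$. Applying $T_i$ to $f_{i,-2}h=q^{-(\alpha_i,|h|)}hf_{i,-2}$ gives $E_iT_i(h)=0$. Hence
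$$\ker E_i=T_iA.\tag{3.3}$$

Applying $T_i$ to (3.1) shows that $A$ is an Ore extension of $T_iA$ by a locally nilpotent $q$-skew derivation. Cauchon's deletion of derivations [C, §2] therefore gives an injective homomorphism
$$\Psi:A\to A[f^{-1}],\qquad \Psi(h)\in T_i(h)+\sum_{n>0}\Bbbk\,T_i(E_i^nh)f^{-n}\quad(h\text{ homogeneous}),$$
with
$$f\Psi(h)=q^{(\alpha_i,|h|)}\Psi(h)f,\qquad A[f^{-1}]=\bigoplus_{n\in\mathbb Z}\Psi(A)f^n.$$
We have $\Psi(f)=f_{i,1}-f^{-1}$, and $\Psi=T_i$ on the other generators.

If $x=\sum_n\Psi(h_n)f^n$ is homogeneous, then $|h_n|=s_i|x|+n\alpha_i$. This gives:

> **(E)** The terms $\Psi(h_n)f^n$ of a homogeneous element are eigenvectors for conjugation by $f$, with distinct eigenvalues.

Extend the skew derivations $E_j$ to $A[f^{-1}]$.

**Lemma 4.** For every $j$, including $j=i$, there is $\kappa_j\in\Bbbk^\times$ with $E_j\Psi(h)=\kappa_jf^{-c_{ij}}\Psi(E_jh)$ for all $h\in A$.

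*Proof.* As functions of $h$, both sides obey the rule
$$L(hh')=L(h)\Psi(h')+q^{(s_i\alpha_j,|h|)}\Psi(h)L(h').$$
So it suffices to check generators. Both sides vanish on levels $m\ge1$. Next, $E_j\Psi(f)=\delta_{ij}q_i^{-2}f^{-2}$.

Finally let $k\ne i$. The element $T_if_{k,0}$ is a polynomial in $f$ and $f_{k,0}$, and $E_i$ kills it. So $E_j$ kills it for every $j\ne k$, and $E_k$ does not. By weight, $E_kT_if_{k,0}$ is a multiple of $f^{-c_{ik}}$. ∎

For a sequence $\mathbf j$, possibly empty, put $E_{\mathbf j}=E_{j_1}\cdots E_{j_m}$ and $|\mathbf j|=\sum_t\alpha_{j_t}$. For $x\in A[f^{-1}]$ define
$$\operatorname{supp}x=\{|\mathbf j|:E_{\mathbf j}x\ne0\},\qquad \operatorname{supp}^+x=\operatorname{supp}x+\mathbb N\alpha_i.$$
The Leibniz rule gives $\operatorname{supp}(xx')\subset\operatorname{supp}x+\operatorname{supp}x'$. Also $\operatorname{supp}f^n\subset\mathbb N\alpha_i$ for all $n\in\mathbb Z$. So multiplication by $f^n$ does not change $\operatorname{supp}^+$.

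**Lemma 5.** For homogeneous $h\in A$:

(a) $\operatorname{supp}^+\Psi(h)=\operatorname{supp}^+h$;

(b) $\operatorname{supp}T_i(h)\subset s_i(\operatorname{supp}^+h)$.

*Proof.* (a) For $x\ne0$ we have $\operatorname{supp}^+x=\mathbb N\alpha_i\cup\bigcup_j(\alpha_j+\operatorname{supp}^+E_jx)$. Apply Lemma 4, and induct on the maximal length of a sequence $\mathbf j$ with $E_{\mathbf j}h\ne0$.

(b) Inverting the unitriangular formula for $\Psi$ shows that $T_i(h)$ lies in the span of the elements $\Psi(E_{\mathbf k}h)f^n$. By Lemma 4, this span is stable under every $E_j$.

Suppose $E_{\mathbf j}T_i(h)\ne0$. This element lies in $A$, so its top degree in $f$ is nonnegative. Hence it involves a nonzero term $\Psi(E_{\mathbf k}h)f^n$ with $n\ge0$. Comparing weights gives $|\mathbf j|=s_i(|\mathbf k|+n\alpha_i)$. ∎

Let $Q_+=\sum_j\mathbb N\alpha_j$. Note that $\alpha_i\in vQ_+$ when $s_iv>v$. The following is a bosonic analogue of the weight-cone descriptions in [K4].

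**Proposition 6.** For $v\in W$, we have $T_vA=\{x\in A:\operatorname{supp}x\subset vQ_+\}$.

*Proof.* The inclusion $\subset$ follows from Lemma 5(b) by induction on $\ell(v)$.

Conversely, let $x\in A\setminus T_vA$. By (F1), write $x=\sum_l a_ly_l$, where the $a_l$ are distinct PBW monomials of $\hat A(v)$ and $0\ne y_l\in T_vA$. The weights of $\hat A(v)$ lie in $-vQ_+$, and $\hat A(v)$ is stable under the $E_j$. Hence $\operatorname{supp}a_l\subset|a_l|+vQ_+$.

Among the weights $|a_l|$, choose $\nu$ minimizing the height of $v^{-1}\nu$. Then $\nu\notin vQ_+$. For $|\mathbf j|=\nu$, the Leibniz rule and minimality give
$$E_{\mathbf j}x=\sum_{|a_l|=\nu}E_{\mathbf j}(a_l)\,y_l .$$
The scalar-valued maps $E_{\mathbf j}$ separate the weight $\nu$ part of $\hat A[0]$. So some $E_{\mathbf j}x$ is nonzero, and $\nu\in\operatorname{supp}x$. ∎

Now let $\mathbf i=i\,\mathbf i'$ and $b=\sigma_ib'$. Put $A'=\hat A(b')$. Then
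$$\hat A(b)=\bigoplus_{n\ge0}T_i(A')f^n,\qquad \hat A(b)[f^{-1}]=\bigoplus_{n\in\mathbb Z}\Psi(A')f^n.\tag{3.4}$$

**Lemma 7.** Let $(Y_k)$ be a cluster of $A'$. Up to scalars:

(a) the $T_i(Y_k)$ are part of a cluster of $\hat A(b)$;

(b) $f$ and the $\Psi(Y_k)f^{n_k}$, for suitable integers $n_k$, form a cluster of $\hat A(b)$.

*Proof.* By Lemma 2, it suffices to treat the variables $D'_t$ of $\Sigma(\mathbf i')$.

(a) By the characterization in (F2), $T_i$ shifts box elements by one position, up to scalars. Use the chain with intervals $[2,2],[2,3],\dots,[2,r],[1,r]$, taking its last variable as $X_0$.

(b) Use $\Sigma(\mathbf i)$, taking $X_0=D_1$, which is proportional to $f$. The element $D_{t+1}$ is homogeneous and $q$-commutes with $f$. By (E), it is a single term $\Psi(h)f^n$. Its top term in the first decomposition of (3.4) is then $T_i(h)f^n$. By (F2), that term is proportional to $T_i(D'_t)f$ if $i_{t+1}=i$, and to $T_i(D'_t)$ otherwise. So $h$ is proportional to $D'_t$. ∎

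**Proof of Theorem A.** By Lemma 1 and (F2), it suffices to find a cluster of $\hat A(b)$ and a subset $J$ with
$$\hat A(v,b)=\hat A(b)\cap\mathcal T_J.$$
We induct on $r$, the case $r=0$ being trivial. The recursion follows the leftmost subword for $v$, as in [BY].

*Case 1: $s_iv<v$.* Then $\hat A(v,b)=T_i\hat A(s_iv,b')$. Take a cluster and a subset $J'$ for $(s_iv,b')$, and apply Lemma 7(a), so that $\mathcal T_J=T_i\mathcal T_{J'}$. If $x\in\hat A(b)\cap\mathcal T_J$, then $Mx\in T_iA'$ for some monomial $M\in T_iA'$. By (3.4), $x\in T_iA'$. Hence $\hat A(b)\cap\mathcal T_J=T_i(A'\cap\mathcal T_{J'})$, as required.

*Case 2: $s_iv>v$.* Take a cluster and a subset $J'$ for $(v,b')$. Apply Lemma 7(b), and let $J$ consist of $J'$ and the index of $f$. Let $x=\sum_n\Psi(h_n)f^n\in\hat A(b)$ be homogeneous.

Since $\alpha_i\in vQ_+$, the elements with support in $vQ_+$ form a subalgebra containing $f^{\pm1}$. By (E), $x$ lies in this subalgebra if and only if every $\Psi(h_n)$ does. Lemma 5(a) and Proposition 6 now give
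$$x\in T_vA\iff\text{all }h_n\in T_vA\iff\text{all }h_n\in\mathcal T_{J'}\iff x\in\mathcal T_J.\qquad∎$$

**Example 8.** Take type $D_4$ with central node $0$. Let $\mathbf i=(0,1,2,3,0,1,2,3,0)$ and $v=s_1s_2s_3$.

For $\mathbf i'$, the three applications of Case 1 produce $\mu_1\mu_2\mu_3\Sigma(\mathbf i')$. So for $\mathbf i$ the proof produces $\mu_2\mu_3\mu_4\Sigma(\mathbf i)$, with $J=\{1,2,3,4,5,9\}$. By (2.1), only $1$ and $5$ are mutable in $\Sigma_J$. With $h=e_2+e_3+e_4$, their columns are
$$\mathbf b_1=2e_5-h,\qquad \mathbf b_5=h-2e_1-e_9.$$
The element $C=X^{e_5-e_1}+X^{h-e_1-e_5}+X^{e_1+e_9-e_5}$ satisfies (U).

Give $X_1,X_5$ degree $3$, give $X_2,X_3,X_4$ degree $2$, and give $X_9$ degree $0$. Outside row $9$, each mutation only changes the sign of the exchange matrix. So every mutable cluster variable has degree $3$, and the degree zero part of $\overline{\mathcal A}(\Sigma_J)$ is $\Bbbk[X_9]$. The element $C$ has degree zero and is not in $\Bbbk[X_9]$. Thus $\overline{\mathcal A}(\Sigma_J)\ne\hat A(v,b)$.

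## 4. Proof of Theorem B

### 4.1. Known facts in finite type

Call $h\in\hat A(b)$ *regular* if its PBW coefficients have no pole at $q^{1/2}=1$. Let $\bar h\in\mathbb C[z]=\mathbb C[z_1,\dots,z_r]$ be its image under $q^{1/2}\mapsto1$, $p_k\mapsto z_k$. The *classical limit* of a subalgebra is the span of the images of its regular elements.

**(F3)** [OP; Q1, §8; Q2, §6]. The map $h\mapsto\bar h$ is a ring homomorphism. We have $\overline{D[a,a]}=z_a$. For a box $[a,c]$ of colour $i$ with $a<c$, the T-system holds:
$$\overline{D[a^+,c]}\;\overline{D[a,c^-]}=\overline{D[a,c]}\;\overline{D[a^+,c^-]}+\prod_{j\ne i}\overline{D(\mathfrak b_j)}^{\,-c_{ji}}.$$
Here $\mathfrak b_j$ is the largest box of colour $j$ in $[a,c]$.

Let $G$ be the simply connected group, with Borel subgroup $B$, unipotent radical $U\subset B$ and pinning $\phi_i$. Put
$$B_i(z)=\phi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad \dot s_i=B_i(0),\qquad g_k(z)=B_{i_1}(z_1)\cdots B_{i_k}(z_k).$$
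Let $\triangle_i$ be the principal generalized minor, and let $\delta$ be the Demazure product of $\mathbf i$. The braid variety is $X(\mathbf i)=\{z:g_r(z)\in\delta B\}$.

A Demazure weave is a planar graph recording braid moves and moves $ii\to i$ (its trivalent vertices) that take $\mathbf i$ to a reduced word. The following facts are from [CGGLSS, §§4–5], and from §6 there in non-simply-laced types.

**(W1)** Each weave gives a seed $\Sigma(\mathfrak W)$, with variables $x_k$ indexed by the trivalent vertices. These seeds are mutation equivalent. Their cluster algebra, with frozen variables inverted, is $\mathbb C[X(\mathbf i)]$.

**(W2)** Each trivalent vertex $k$ has a Lusztig cycle $\gamma_k$. This weighting of the edges starts with weight $1$ on the edge leaving $k$, and propagates downwards by local rules that preserve zero. The vertex is frozen exactly when its cycle reaches the bottom. Exchange matrix entries are sums of local intersection numbers, which vanish wherever either cycle vanishes.

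For generic $z\in X(\mathbf i)$, the regions of the weave carry cosets in $G/U$, equal to $g_t(z)U$ along the top. The cosets $hU,h'U$ to the left and right of an edge $e$ of colour $i$ satisfy
$$h^{-1}h'\in U\,\dot s_i\,\alpha_i^\vee\Big(\prod_kx_k(z)^{\gamma_k(e)}\Big)\,U.$$
Read from top to bottom, these conditions determine all the cosets and all the numbers $x_k(z)$.

**(W3)** The last $r$ coordinates identify $X(\underline\Delta\mathbf i)$ with a dense open subset of $\mathbb C^r$. Its right inductive weave has variables $\triangle_{i_t}(g_t(z))$ and exchange matrix (2.1). This fixes our sign convention for exchange matrices.

### 4.2. The classical limit

The map $z\mapsto(g_t(z)U)_t$ identifies $\mathbb C^r$ with the set of sequences $(h_tU)_{t=0}^r$ such that $h_0\in U$ and $h_{t-1}^{-1}h_t\in U\dot s_{i_t}U$. So $U$ acts on $\mathbb C^r$, with $g_t(u\cdot z)U=ug_t(z)U$. Let $\partial_i$ be the derivation of $\mathbb C[z]$ given by the action of $\phi_i\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$.

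**Lemma 9.** The element $\overline{D[a,c]}$ equals $M[a,c]:=\triangle_{i_a}\big(B_{i_a}(z_a)\cdots B_{i_c}(z_c)\big)$.

*Proof.* Both equal $z_a$ when $a=c$. Let $a<c$ and $i=i_a$, and let $g$ be the product of the factors strictly between positions $a$ and $c$. Let $H$ be the matrix of minors $\triangle_{u\varpi_i,u'\varpi_i}(g)$ for $u,u'\in\{1,s_i\}$. Each $\triangle_j$ is bi-invariant under $\phi_l(SL_2)$ for $l\ne j$. Hence
$$\begin{pmatrix}M[a,c]&M[a,c^-]\\M[a^+,c]&M[a^+,c^-]\end{pmatrix}=\begin{pmatrix}z_a&-1\\1&0\end{pmatrix}H\begin{pmatrix}z_c&1\\1&0\end{pmatrix}.$$
By [FZ, Theorem 1.17], $\det H=\prod_{j\ne i}\triangle_j(g)^{-c_{ji}}$. Taking determinants shows that the $M[a,c]$ satisfy the T-system. Induct on $c-a$. ∎

By (W3), the seeds of $X(\underline\Delta\mathbf i)$ are therefore the specializations of the quantum seeds of $\hat A(b)$.

**Lemma 10.** If $h$ is regular, so is $E_ih$, and $\overline{E_ih}=\partial_i\bar h$. If $X$ is a cluster variable of $\hat A(b)$ with $\partial_i\bar X=0$, then $E_iX=0$.

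*Proof.* Work in $T_i^{-1}\hat A(\sigma_ib)$, which has PBW vectors $p_0=f_{i,-1},p_1,\dots,p_r$. Use its seed $\Sigma(i\mathbf i)$, which contains $p_0$. Commutators divided by $q-1$ give a Poisson bracket on $\mathbb C[z_0,\dots,z_r]$.

By (3.1), $E_i$ preserves regularity. It induces a derivation $e$ of $\mathbb C[z]$, and for homogeneous $h\in\mathbb C[z]$,
$$\{z_0,h\}=(\alpha_i,|h|)z_0h-2d_i\,eh.$$
Let $M=\bar D_t$ and $\mu=(\alpha_i,|M|)$. If $i_t\ne i$, then $M$ lies in the cluster of $z_0$, so $eM=0=\partial_iM$. If $i_t=i$, that cluster contains $M[0,t]=z_0M-\partial_iM$, and
$$\{z_0,M[0,t]\}=\mu z_0^2M-z_0\big(2d_i\,eM+(\mu-2d_i)\partial_iM\big)+2d_i\,e\partial_iM.$$
This must be a scalar multiple of $z_0M[0,t]$. The scalar is $\mu$, and hence $eM=\partial_iM$. The $\bar D_t$ form a transcendence basis, so $e=\partial_i$.

For the second claim, $X$ is proportional to a cluster variable of the larger algebra, by Lemma 7(a). Expand it in $\Sigma(i\mathbf i)$. By (3.1), $E_iX=0$ exactly when $\Lambda(e_0,n)=(\alpha_i,|X|)$ for every exponent $n$ of $X$. Likewise, $e\bar X=0$ exactly when this holds for every exponent of $\bar X$. The two conditions agree by Lemma 3. ∎

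### 4.3. The proof

Put $R=\hat A(\Delta,b)$. By (3.2), $R=\hat A(b)\cap\bigcap_i\ker E_i$. Let $J$ be the set of trivalent vertices of $\mathfrak W$.

**Step 1: a partial cluster of invariants.** Add vertical strands $\underline\Delta$ on the left of $\mathfrak W$, and continue downwards to a Demazure weave $\widetilde{\mathfrak W}$ on $\underline\Delta\mathbf i$. Its seed is the specialization of a quantum seed $\widetilde\Sigma=(X_k)$ of $\hat A(b)$.

The set $U\cdot X(\mathbf i)=\{z:g_r(z)\in B\delta B\}$ is open and dense in $\mathbb C^r$. Take a generic pair $(u,z')\in U\times X(\mathbf i)$, and label $\widetilde{\mathfrak W}$ as in (W2) at the point $u\cdot z'$. The cosets along the top of $\mathfrak W$ are then a common left translate of the $g_t(z')U$. The conditions in (W2) are invariant under left translation, so
$$\bar X_k(u\cdot z')=x_k(z')\qquad(k\in J).$$
Thus $\bar X_k$ is $U$-invariant and restricts to $x_k$. Restriction to $X(\mathbf i)$ is injective on $\mathbb C[z]^U$. The Laurent phenomenon on $X(\mathbf i)$ therefore gives
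$$\mathbb C[z]^U\subset\mathbb C[\bar X_k^{\pm1}:k\in J].\tag{4.1}$$

**Step 2: $R=\hat A(b)\cap\mathcal T_J$.** By Lemma 10, $X_k\in R$ for $k\in J$. If $y\in\hat A(b)\cap\mathcal T_J$, then $X^ny\in R$ for some $n\in\mathbb N^J$. The Leibniz rule gives $E_iy=0$ for all $i$, so $y\in R$.

Conversely, suppose $y\in R\setminus\mathcal T_J$. Multiply $y$ by $X^n$ with $n\in\mathbb N^J$ large, and subtract its $\mathcal T_J$-part. This gives a nonzero element of $R$ with no exponent in $\mathbb Z^J$. Rescale it to be regular with nonzero specialization. That specialization is $U$-invariant by Lemma 10, and it contradicts (4.1).

Define $\Sigma_q(\mathfrak W)=\widetilde\Sigma_J$. Lemma 1 gives $R=\overline{\mathcal U}(\Sigma_q(\mathfrak W))$.

**Step 3: the exchange matrix.** Suppose $k$ is mutable in $\mathfrak W$. Its cycle vanishes on the added strands and everywhere below $\mathfrak W$. By (W2), $k$ is mutable in $\widetilde{\mathfrak W}$, and its column is its column in $\Sigma(\mathfrak W)$, extended by zero. So $k$ is mutable in $\widetilde\Sigma_J$, with the correct column.

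Now suppose, for a contradiction, that $k$ is frozen in $\mathfrak W$ but mutable in $\widetilde\Sigma_J$. Put
$$N=\prod_i\triangle_{\delta\varpi_i,\varpi_i}(g_r(z)).$$
Since $g_r(z)\in\overline{B\delta B}$, this polynomial is $U$-invariant, and it is nonzero exactly on $U\cdot X(\mathbf i)$. It restricts to a unit of $\mathbb C[X(\mathbf i)]$, so by (4.1) it is proportional to a monomial $\bar X^n$.

As $x_k$ is a unit, $\bar X_k$ does not vanish where $N\ne0$. So $N^m/\bar X_k\in\mathbb C[z]$ for some $m\geq 1$. A Laurent monomial lying in $\mathbb C[z]$ has nonnegative exponents at mutable indices. Hence $n_k>0$.

On the other hand, $X_k'$ lies in $R$, and it $q$-commutes with each frozen variable $F_i$ of $\hat A(b)$. Applying $E_{\mathbf j}$ shows that $X_k'$ also $q$-commutes with every $E_{\mathbf j}F_i$. We have $\bar F_i=\triangle_i(g_r)$, and the $i$-th factor of $N$ is proportional to $\partial_{j_1}\cdots\partial_{j_m}\bar F_i$ for a suitable $\mathbf j$. Therefore $\{N,\bar X_k'\}\in\mathbb Q\,N\bar X_k'$.

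The two monomials of $\bar X_k'$ differ by $\mathbf b_k$, so $\Lambda(\mathbf b_k,n)=0$. This gives $n_k=0$, a contradiction.

**Step 4: parts (1) and (2).** The classical limit of $R$ lies in $\mathbb C[z]^U$, so restriction is injective on it. The image contains all cluster variables of $\Sigma(\mathfrak W)$. Now (W1) gives (2).

Given another weave $\mathfrak W'$, apply to $\Sigma_q(\mathfrak W)$ the mutations that take $\Sigma(\mathfrak W)$ to $\Sigma(\mathfrak W')$. We obtain cluster variables of $\hat A(b)$ with the same specializations as those of $\Sigma_q(\mathfrak W')$. They coincide by Lemma 3. This proves (1).

**Step 5: part (3).** The claim about PBW vectors is immediate from their definition. Number the letters of $\mathbf j$ and their coordinates starting from $1$, and let $\tilde{\mathfrak c}_1=[c,c]$.

The definition of $\mathfrak W_{\underline\Delta}(\mathfrak C)$ in [HJKP] makes sense in every finite type. First move $\underline\Delta$ to the right past $j_1,\dots,j_{c-1}$, one letter at a time, using $\Delta\sigma_j=\sigma_{j^*}\Delta$. Then absorb the letters into $\Delta$ in the order given by the chain, with one trivalent vertex for each letter.

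Let $\tilde{\mathfrak c}_t=[a,a']$. After the first $a-1$ moves of $\underline\Delta$, the portion of the weave down to the $t$-th trivalent vertex is a Demazure weave on the subword $\underline\Delta j_a\cdots j_{a'}$. Braid moves preserve the product of the matrices involved, so the letters $j_a,\dots,j_{a'}$ still have coordinates $z_a,\dots,z_{a'}$. The $U$-action for this subword fixes these coordinates, because the product along $\underline\Delta$ runs over $U\dot w_0$.

By the argument of Step 1, the first $t$ variables form a cluster of $X(\underline\Delta j_a\cdots j_{a'})$. By (W3), this cluster contains the frozen variable $M(\mathfrak c_t)$. The polynomials $M(\mathfrak c_s)$ are distinct, so by induction the $t$-th variable is $M(\mathfrak c_t)=\overline{D(\mathfrak c_t)}$.

The weave seed and the image of the chain seed lie in one mutation class and have the same cluster. A cluster determines its seed [GSV], so they are equal. ∎

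## 5. Proof of Theorem C

The obstruction is the following property of quantum cluster algebras.

**Lemma 11.** Let $\mathcal C$ be one of $\overline{\mathcal A},\overline{\mathcal U},\mathcal A,\mathcal U$, for a quantum seed of any rank. If $c\notin\Bbbk$ is central in $\operatorname{Frac}\mathcal C$, then $\partial c\ne0$ for some $\Bbbk$-derivation $\partial$ of $\mathcal C$.

*Proof.* Let $\mathcal T$ be the quantum torus. Take a nonzero element with fewest terms in the ideal $\{t\in\mathcal T:ct\in\mathcal T\}$. Multiply it by a monomial so that it has a constant term. By minimality, it is then central. So $c$ is a nonconstant rational function of the $X^n$ with $n\in\ker\Lambda$.

Hence some linear form $\theta$ on $\ker\Lambda$ gives a derivation $X^n\mapsto\theta(n)X^n$ that does not kill $c$. By compatibility, $\ker\Lambda$ meets the span of the $\mathbf b_k$ trivially. Extend $\theta$ rationally so that it vanishes on all $\mathbf b_k$. Every cluster variable is then an eigenvector of the derivation, which therefore preserves $\mathcal C$. ∎

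We now compute the algebra of Theorem C and find a central fraction killed by all derivations. Notation introduced below is local to this section. Replacing $q$ by $q^{d_1}$, assume $d_1=d_2=1$. Put
$$\kappa=1-q^2,\qquad [h,h']_q=\kappa^{-1}\big(hh'-q^{-(|h|,|h'|)}h'h\big),$$
and define $E=[f_{1,-1},\,\cdot\,]_q$ and $F=[\,\cdot\,,f_{1,0}]_q$. Then $E=E_1$ on $\hat A_{\ge0}$, and
$$F(hh')=hF(h')+q^{-(\alpha_1,|h'|)}F(h)h'.$$

### Step 1: the intersection is an algebra of invariants

By (F1), the $f_{1,m}$ and $f_{2,m}$ generate a bosonic extension of type $A_2$. Let $\varsigma$ be its diagram automorphism, and put $\rho=T_2T_1\varsigma$. Since $T_1f_{2,m}=q^{1/2}[f_{1,m},f_{2,m}]_q=T_2^{-1}f_{1,m}$, we have
$$\rho f_{1,m}=f_{1,m},\qquad \rho f_{2,m}=T_2f_{1,m+1},\qquad \rho^4=T_\gamma.$$
For $k\in\mathbb Z$ put $a_k=\rho^{k-1}f_{2,0}$ and $b_k=\rho^kf_{2,-1}$. Then $a_1,b_1,\dots,a_4,b_4$ are the PBW vectors of $\hat A(\gamma)$ for the word $(2,1,1,2,2,1,1,2)$.

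Since $\gamma$ commutes with $\sigma_1$, the algebra $\hat A(\sigma_1^2,\gamma)$ is isomorphic to $S=\hat A(\sigma_1,\gamma\sigma_1^{-1})$. Use (3.3), its image under the anti-automorphism of §2.2, and $T_\gamma f_{1,0}=f_{1,0}$. They give
$$S=\{h\in\hat A(\gamma):Eh=Fh=0\}.$$

### Step 2: relations

From $b_0=f_{2,-1}$, $a_1=f_{2,0}$ and $b_1=q^{1/2}[f_{2,0},f_{1,0}]_q$ we get
$$Ea_k=Fb_k=0,\qquad Eb_k=q^{-1/2}a_k,\qquad Fa_k=q^{-1/2}b_k.$$
For $l\ge2$, the element $a_l$ is a polynomial in $f_{2,l-1}$ and the $f_{1,m}$ with $m\ge1$. Hence $[b_0,a_l]_q=\delta_{l1}$ for $l\ge1$, and $[a_1,a_l]_q=0$ for $l\ge3$. Applying $T_2$ to $[f_{2,-1},f_{1,m}]_q=0$ for $m=0,1$ gives $[a_1,b_1]_q=[a_1,a_2]_q=0$.

For $k<l$, put $t=q$ if $l-k$ is odd, and $t=q^{-2}$ if it is even. Translating by $\rho$ gives the first line below. Applying $F$ gives the second.
$$b_ka_k=qa_kb_k,\qquad a_ka_l=t\,a_la_k,\qquad b_ka_l=qt\,a_lb_k+\kappa\delta_{l,k+1},$$
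$$a_kb_l+qb_ka_l=t(a_lb_k+qb_la_k),\qquad b_kb_l=t\,b_lb_k.$$

The elements $m_{kl}=b_ka_l-qa_kb_l$ are killed by $E$ and $F$, and $m_{kk}=0$.

Filter $\hat A(\gamma)$ by degree in the $a_k,b_k$. By the relations, the ordered monomials of degree at most $d$ form a basis of the $d$-th filtered piece. At $q=1$, the operators $E,F$ give the standard action of $\mathfrak{sl}_2$ on functions of four vectors in the plane. Its invariants are generated by the determinants $\bar m_{kl}$. The invariants of weight zero form the polynomial ring on $\bar m_{12},\bar m_{23},\bar m_{34},\bar m_{14}$.

Under specialization, the dimension of a kernel cannot fall and the dimension of a span cannot rise. Comparing dimensions in each filtered piece shows that $S$ is generated by the $m_{kl}$ with $1\le k<l\le4$. It also shows that the weight zero part $S_0$ is generated by $m_{12},m_{23},m_{34},m_{14}$.

### Step 3: a central fraction

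Write $m=m_{12}$. The relations give $b_2a_1=q^{-2}a_1b_2+(q^{-1}-q^{-3})b_1a_2+q^{-3}\kappa$. Direct substitution then yields
$$ma_1=q^{-2}a_1(m-\kappa),\qquad a_2m=q^{-2}(m-\kappa)a_2,\qquad q^3m_{21}=1-q^4-m,$$
$$ma_j=a_jm-q\kappa\delta_{j3}a_1\quad(j\ge3),\qquad b_jm=mb_j-q\kappa\delta_{j0}b_2\quad(j\le0).$$
Put $x_k=q^{-2}(1-m_{k,k+1})$. Applying $E$, $F$ and $\rho$, we obtain the following for both $\xi=a$ and $\xi=b$:
$$\begin{aligned}x_k\xi_k&=q^{-2}\xi_kx_k,& x_k\xi_{k+2}&=\xi_{k+2}x_k+q^{-1}\kappa\,\xi_k,\\ x_k\xi_{k+1}&=q^2\xi_{k+1}x_k,& x_k\xi_{k-1}&=\xi_{k-1}x_k-q^{-1}\kappa\,\xi_{k+1}.\end{aligned}\tag{5.1}$$
Moreover, $x_k$ commutes with all other $\xi_j$.

Let $(x,y,z)=(x_1,x_2,x_3)$, $g=-q^{-3}m_{14}$ and $w=xz-g$. Then $x,y,z,w$ generate $S_0$. From (5.1),
$$xm_{23}=q^2m_{23}x+q\kappa m_{21},\qquad xz-zx=\kappa g,\qquad gx=q^2xg,\qquad zg=q^2gz.$$
Using $m_{21}=q^{-1}x-q$, and applying $\rho$ for the middle relation below, we get
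$$xy=q^2yx+\kappa,\qquad yz=q^2zy+\kappa,\qquad zx=q^2xz+\kappa w.\tag{5.2}$$
For $w=1$, these are the equitable relations of $U_q(\mathfrak{sl}_2)$ of Ito, Terwilliger and Weng.

The relations for $g$ show that $w$ commutes with $x$ and $z$. It also commutes with $y$, because (5.2) gives $[y,zx]=\kappa(x-z)=q^2[y,xz]$.

Now put
$$u_+=yx-1,\qquad u_-=yz-1,\qquad s=x+z-xyz+q^2wy.$$
By (5.2), $u_\pm y=q^{\pm2}yu_\pm$, and direct expansion gives
$$u_+u_-=P(y),\qquad P(y):=1-ys+q^2wy^2.\tag{5.3}$$
Since $u_+u_-$ commutes with $y$, so does $s$. Next, write
$$s=x-q^2u_+z+q^2wy=z-xu_-+q^2wy.$$
From (5.2) we compute
$$[x,u_+z]=-\kappa wu_+,\quad [x,y]=-\kappa u_+,\quad [z,xu_-]=\kappa wu_-,\quad [z,y]=q^{-2}\kappa u_-.$$
Hence $s$ commutes with $x$ and $z$. So $s$ and $w$ are central in $S_0$. The elements $s,w,y$ are algebraically independent, since their specializations are.

Finally, (5.1) and $m_{kk}=0$ give
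$$xm_{13}=q^{-2}m_{13}x,\qquad ym_{13}=q^2m_{13}y,\qquad zm_{13}=q^{-2}m_{13}z,$$
and the inverse factors for $m_{24}$. Thus $sm_{13}=q^{-2}m_{13}s$ and $wm_{13}=q^{-4}m_{13}w$, again with inverse factors for $m_{24}$. It follows that
$$c=s^2w^{-1}$$
is central in $\operatorname{Frac}S$, and $c\notin\Bbbk$.

### Step 4: every derivation kills $c$

Let $\mathbb F=\Bbbk(s,w)$. Let $\mathcal G\subset\operatorname{Frac}S$ be the subring generated by $S$, $\mathbb F$, $y^{-1}$ and $m_{13}^{-1}$. We have $m_{13}m_{24}\in S_0$, and $m_{13}$ commutes with $u_\pm$. Also (5.3) gives $u_-u_+=P(q^{-2}y)$. Hence
$$\mathcal G=\bigoplus_{k,l\in\mathbb Z}\mathbb F[y^{\pm1}]\,u_k\,m_{13}^l,$$
where $u_k=u_+^k$ for $k\ge0$ and $u_k=u_-^{-k}$ for $k<0$. The summands are the joint eigenspaces for conjugation by $y$ and $w$, so this is a $\mathbb Z^2$-grading.

Let $\partial$ be a $\Bbbk$-derivation of $\mathcal G$, and let $\partial_0$ be its degree-preserving component. The element $\partial c$ is central, so it has degree zero, and $\partial c=\partial_0c$.

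The elements $\partial_0s,\partial_0w\in\mathbb F[y^{\pm1}]$ commute with $u_+$, so they lie in $\mathbb F$. Differentiating $u_+y=q^2yu_+$ gives $\partial_0y=\mu y$ for some $\mu\in\mathbb F$. Since $\partial_0u_\pm\in\mathbb F[y^{\pm1}]u_\pm$, equation (5.3) shows that $P(y)$ divides
$$\partial_0P(y)=-(\partial_0s+\mu s)\,y+q^2(\partial_0w+2\mu w)\,y^2$$
in $\mathbb F[y^{\pm1}]$. As $P$ is quadratic with nonzero constant term, this expression vanishes. So $\partial_0s=-\mu s$ and $\partial_0w=-2\mu w$. Therefore $\partial c=0$.

### Step 5: localizations

We show that every nonzero normal element $\nu\in S$ is invertible in $\mathcal G$.

Take a nonzero element $h$ of the ideal $\nu S$. Repeatedly replacing $h$ by $yh-\lambda hy$ or $wh-\lambda hw$, for suitable $\lambda\in\Bbbk$, makes it homogeneous in $\mathcal G$. Multiplying by powers of $m_{13},m_{24},u_\pm$ then gives a nonzero $h(y)\in\nu S\cap\mathbb F[y^{\pm1}]$. The ideal $\nu S$ also contains
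$$u_+^nhu_-^n=h(q^{2n}y)\prod_{j=0}^{n-1}P(q^{2j}y),\qquad u_-^nhu_+^n=h(q^{-2n}y)\prod_{j=1}^{n}P(q^{-2j}y).$$
For large $n$, $h(y)$ is coprime to $h(q^{\pm2n}y)$ in $\mathbb F[y^{\pm1}]$. The two products of shifts of $P$ are coprime to each other. Indeed, $c\notin\Bbbk$, so the ratio of the roots of $P$ is not a power of $q$.

Thus $h$ and the two displayed elements generate the unit ideal of $\mathbb F[y^{\pm1}]$. Hence $1\in\nu\mathcal G$, as claimed.

Now let $S'$ be $S$ or a localization of $S$ at normal elements. Then $S\subset S'\subset\mathcal G$. A derivation of $S'$ extends to $\operatorname{Frac}S$. It preserves $\mathcal G$, because $\mathcal G$ is generated by $S$ and inverses of elements of $S$. By Step 4, it kills $c$. Lemma 11 now proves Theorem C. ∎
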